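# Classification of tubes with non-affine equivalences

Claude

*Autonomous unpublished manuscript*

ABSTRACT: We determine, in every dimension, the subsets $B\subset\mathbb R^n$ whose tube $\mathbb R^n+iB$ admits a non-affine local biholomorphic map onto a tube. Nothing is assumed about codimension, Levi form, convexity or smoothness. Near a generic point such a set lies in a hyperplane or belongs to one of five explicit families, and all of these occur. For minimal, holomorphically nondegenerate tubes we show that every equivalence is block triangular, with diagonal blocks coming from commutative algebras and Hermitian symmetric spaces. We classify the tube realizations when the symmetry algebra is reductive, and prove that conical realizations are unique.

## 1. Introduction

Let $V$ be a real vector space of dimension $n\ge1$ and $E=V\oplus iV$. Every subset $B\subset V$ is the base of a tube $T_B=V+iB$. Affinely equivalent bases give holomorphically equivalent tubes. The converse is false: the sphere has several tube realizations [DY], and Fels and Kaup [FK3] found that those of the hyperquadrics are governed by finite-dimensional commutative algebras. The basic question of the subject, stated for instance in [I3], is when holomorphic equivalence of tubes implies affine equivalence.

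Our main result lists the bases for which a non-affine equivalence exists.

**1.1 Definition.** A locally closed set $B\subset V$ is *special* at $b\in B$ if one of the following holds near $b$, for a suitable affine identification $V=U\oplus W$ with coordinates $(u,w)$.

**(0)** $B$ lies in an affine hyperplane.

**(I)** $B=\{(u,w):w-\psi(u)\in B_0\}$, where $U\ne0$, the subset $B_0\subset W$ is arbitrary, and $\psi$ is one of the following maps, taken near a point where it is analytic.

* **(a)** $\psi:U\to W$ is a quadratic map. The case $\psi=0$ gives the cylinders.
* **(b)** $\psi=\ell\circ h$ with $\ell:U\to W$ real-linear. Either $U=\mathbb R$ and $h(s)$ is $e^s$, $\log|1\pm e^s|$ or $\log|\cos s|$, or $U=\mathbb C$ and $h(s)$ is $e^s$ or $\log(1+e^s)$.
* **(c)** $U=\mathbb R^k\oplus S$ with $k\ge1$, and
$$\psi(t,\xi)=\beta\big(\xi,\rho(t)^{-1}\xi\big)+\log|t|\,c+\arg(t_0+it_1)\,\tilde c,\qquad \rho(t)=t_0+\sum_{j=1}^{k-1}t_jJ_j .$$
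Here the $J_j$ are anticommuting complex structures on the real vector space $S$, selfadjoint for the symmetric bilinear map $\beta:S\times S\to W$. The vectors $c,\tilde c$ lie in $W$, and the last term is present only for $k=2$.

**(II)** $B$ is a union of affine spaces $(u,w)+R(u)$, where $R(u)\subset W$ is one of the following.

* **(d)** $R(u)=p'(u)U$ for a polynomial map $p:U\to W$ of degree $2$.
* **(e)** $R(u)$ is spanned by the real and imaginary parts of $e^{\mu(u)}v-\tilde v$. Here $\mu:U\to\mathbb C$ is real-linear and nonzero, and $v,\tilde v\in W\otimes\mathbb C$ are not both zero.

**1.2 Theorem.** *Let $B,B'\subset V$ be locally closed, and let $\varphi:\Omega\to\Omega'$ be a biholomorphic map between domains in $E$ with $\varphi(\Omega\cap T_B)=\Omega'\cap T_{B'}$. If $\varphi$ is not of the form $z\mapsto gz+c$ with $g\in\mathrm{GL}(V)$, then $B$ is special on a dense open subset of $B\cap\operatorname{Im}\Omega$.*

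*Conversely, if $B$ is special at $b$, there are non-affine maps $\varphi$ as above with $B'=B$ and $ib\in\Omega$.*

**1.3 Corollary.** *Let $D\ne V$ be a domain with convex hull $\hat D$. Put $B=\partial D$ if $D$ is convex, and $B=\partial D\cap\hat D$ otherwise. Unless the special points are dense in $B$, every biholomorphic map of $T_D$ onto a tube domain is affine.*

Call $T_F$ *nondegenerate* if $F$ is a connected real-analytic submanifold that lies in no hyperplane and is not everywhere tangent to a fixed nonzero vector. Equivalently, $T_F$ is minimal and holomorphically nondegenerate. Up to factors $\mathbb R^k\times\mathbb C^l$, every real-analytic tube is locally of this kind [FK2, §3].

A unital commutative associative complex algebra $A$ of finite dimension has a locally biholomorphic exponential map $\exp_A:A/\mathbb C\to\mathbb P(A)$. A local map between affine spaces is of *algebra type* if it can be written as $\exp_{A'}^{-1}\circ\Lambda\circ\exp_A$ with $\Lambda$ a projective isomorphism. It is of *Möbius type* if it is the transition map between two big cells of an irreducible compact Hermitian symmetric space of rank $\ge2$.

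**1.4 Theorem.** *In suitable complex linear coordinates on source and target, divided into blocks, every germ of an analytic CR-equivalence between nondegenerate tubes has the form*
$$\varphi=\big(\varphi_1(z_1),\ \varphi_2(z_1,z_2),\ \dots,\ \varphi_r(z_1,\dots,z_r)\big),$$
*where each $\varphi_j$, as a function of $z_j$, is of algebra type or of Möbius type.*

A *tube algebra* is an $n$-dimensional abelian real Lie algebra of holomorphic vector fields whose values at some point span $E$ over $\mathbb C$. The local tube realizations of a nondegenerate tube $M$ arise by straightening the tube algebras in $\mathfrak g=\mathfrak{hol}(M)$, the algebra of infinitesimal CR-automorphisms [FK2]. We consider them up to conjugation by $\operatorname{Int}(\mathfrak g)$. Conjugate tube algebras give bases that are affinely equivalent after analytic continuation (Lemma 6.1).

**1.5 Theorem.** *Let $M$ be a nondegenerate tube and $\mathfrak g=\mathfrak{hol}(M)$.*

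(i) *Suppose that $\mathfrak g$ is reductive. Call a simple ideal $\mathfrak a$ projective if $\dim(V\cap\mathfrak a)=\operatorname{rank}\mathfrak a^{\mathbb C}$. Every projective ideal is isomorphic to some $\mathfrak{su}(p,q)$ or $\mathfrak{sl}(m,\mathbb C)$. The conjugacy classes of tube algebras correspond bijectively to the following choices, one for each projective ideal:*

* *for $\mathfrak{sl}(m,\mathbb C)$, a complex commutative Frobenius algebra of dimension $m$, up to isomorphism;*
* *for $\mathfrak{su}(p,q)$, a real commutative Frobenius algebra $(A,\omega)$ whose form $\omega(xy)$ has type $(p,q)$, up to isomorphism and up to replacing $\omega$ by $\omega(u^2\,\cdot)$ for a unit $u$.*

(ii) *If $\mathfrak g$ preserves no nontrivial foliation of $E$ by parallel complex subspaces, then all tube algebras are conjugate, or $M$ is locally CR-equivalent to a hyperquadric.*

(iii) *Any two tube realizations of $M$ with conical bases have conjugate tube algebras.*

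Thus the two families of Lie algebras studied in [FK3] account for all non-uniqueness in the reductive case. We do not classify the tube algebras of an arbitrary non-reductive $\mathfrak g$. Example 7.3 shows that continuous families then appear already in $\mathbb C^3$.

Section 2 discusses earlier work. Section 3 reduces Theorem 1.2 to two linear conditions on the base, and Section 4 solves them. Theorems 1.4 and 1.5 are proved in Sections 5 and 6, and Section 7 contains examples. Two purely algebraic propositions are collected in the Appendix.

## 2. Preliminaries

Earlier answers to the equivalence problem concern dimension two or particular classes of tubes. In $\mathbb C^2$, Loboda [Lb] treated homogeneous tube hypersurfaces, and Kruzhilin and Soldatkin [KS] found the exceptional tube domains. For tube domains in higher dimension see Yang [Yg] and Shimizu [Sh]. Spherical tubes are the subject of [DY], [FK3] and [I1]. Certain cones are treated in [KZ] and [FK1], and Isaev [I2] proved that the light cone tube in $\mathbb C^3$ has only one tube realization. Several surfaces from Definition 1.1 appear in the list of homogeneous hypersurfaces in [DMT].

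The description of tube realizations by abelian subalgebras is taken from [FK2]. Decomposing a symmetry algebra under the translations is a familiar device for tube and Reinhardt domains. The proof of Lemma 3.3 adapts the Segre set method of [BER]. The relation between commutative algebras and abelian groups with an open orbit in projective space goes back to [KL], and its Hermitian version is the theme of [FK3]. For unipotent groups acting on flag manifolds, results corresponding to Proposition 8.3 are in [Ar] and [FH].

## 3. The algebraic setup

**3.1 Setup.** We identify vector fields with maps, so that $[f,g]=g'f-f'g$, and vectors with constant fields. A field *preserves* a set if its local flow, in real time, does. A smooth field $X$ preserves a closed set $K$ if and only if $\operatorname{dist}(p+tX(p),K)=o(|t|)$ for all $p\in K$, see [Br]. The distance to $T_B$ depends only on the imaginary part. Therefore
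$$f\text{ preserves }T_B\iff y\mapsto\operatorname{Im}f(x+iy)\text{ preserves }B\text{ for every }x.\tag{1}$$

A *foliated base* $(F,\mathcal D)$ is a connected real-analytic submanifold $F\subset V$ with an involutive analytic subbundle $\mathcal D\subset TF$. An analytic field $X:V\to E$ is called *tangent* if $X(y)\in\mathcal D_y\otimes\mathbb C$ for all $y\in F$. Tangent fields are closed under brackets, conjugation and multiplication by functions.

We call $(F,\mathcal D)$ *nondegenerate* if $F$ lies in no hyperplane and no nonzero constant field is tangent. Fix $a\in T_F$. Let $\mathfrak g$ be the real Lie algebra of germs at $a$ of holomorphic fields $f$ with $\operatorname{Im}f(x+iy)\in\mathcal D_y$ for $y\in F$. It contains $V$, and for $\mathcal D=TF$ it is $\mathfrak{hol}(T_F,a)$.

**3.2 Lemma.** *Let $B\neq\emptyset$ be closed in an open set $O\subset V$. Let $\mathfrak b$ be a set of holomorphic fields on an open set $O'+iO$ that preserve $T_B$. Then there are a nonempty open subset $B_1\subset B$ and a foliated base $(F,\mathcal D)$ such that:*

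(i) *$B_1$ is a closed subset of $F$ and a union of leaves of $\mathcal D$;*

(ii) *every analytic function on $F$ that vanishes on $B_1$ is zero;*

(iii) *$\mathfrak b\subset\mathfrak g$.*

*Proof.* Consider the connected analytic submanifolds $F$, closed in some open $O_1\subset O$, with $\emptyset\ne B_1:=B\cap O_1\subset F$. Choose one of least dimension.

Suppose that an analytic function $h\ne0$ vanishes on $B_1$. In a chart around a point of $B_1$, let $m$ be maximal such that all derivatives of $h$ of order $\le m$ vanish on $B_1$. Some derivative of order $m$ has nonzero differential at a point of $B_1$. Its zero set contradicts the choice of $F$. So (ii) holds, and it still holds after shrinking $F$ around any point of $B_1$.

By (1), the fields $y\mapsto\operatorname{Im}f(x+iy)$, $f\in\mathfrak b$, preserve $B_1$. They are tangent to $F$ along $B_1$, hence along $F$ by (ii). Again by (ii), the Lie algebra they generate attains its maximal rank on $F$ at a point of $B_1$. Shrink $F$ around this point and let $\mathcal D$ be the span of that algebra. By Chow's theorem the leaves are the orbits of our fields, which gives (i). ∎

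**3.3 Lemma.** *Let $(F,\mathcal D)$ be nondegenerate. Then $\dim\mathfrak g<\infty$ and $\mathfrak g\cap i\mathfrak g=0$. The elements of $\mathfrak g$ are exponential polynomials, so $\mathfrak g$ does not depend on $a$.*

*Proof.* Assume $a=0$, and complexify $F,\mathcal D$ near $0$ to $F^c,\mathcal D^c$. Let $\nu_j(u)$, $u\in F^c$, be a holomorphic frame of the annihilator of $\mathcal D^c_u$ in $E^*$. No nonzero constant field is tangent, so the derivatives of the $\nu_j$ up to some order $k$ span $E^*$ at $0$.

For $f\in\mathfrak g$ and $g(z)=\overline{f(\bar z)}$, complexification gives
$$\nu_j(u)\big(f(z)-g(z-2iu)\big)=0\qquad(z\in E,\ u\in F^c\text{ near }0).$$
Differentiating with respect to $u$ expresses $f(z)$ linearly through the $k$-jet of $g$ at $z-2iu$, with coefficients depending only on $u$. In the same way, $g(z)$ is expressed through the $k$-jet of $f$ at $z$. If also $if\in\mathfrak g$, the displayed equation holds with $g$ replaced by $0$, so $f=0$.

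By iteration, the $2kn$-jet of $f$ at $0$ determines $f$ at all points $2i(u_1+\dots+u_n)$ with $u_j\in F^c$ small. Since $F$ lies in no hyperplane, these points fill a set with interior. Hence $\dim\mathfrak g<\infty$. Finally, a finite-dimensional space of germs that is stable under all partial derivatives consists of exponential polynomials. ∎

From now on $(F,\mathcal D)$ is nondegenerate. Let $\sigma$ be the conjugation of $\mathfrak l:=\mathfrak g\oplus i\mathfrak g$ with fixed set $\mathfrak g$. It commutes with differentiation along $V$. By complex linearity,
$$f(iy)-\overline{(\sigma f)(iy)}\in\mathcal D_y\otimes\mathbb C\qquad(f\in\mathfrak l,\ y\in F).\tag{2}$$

Let $\mathfrak k\subset\mathfrak{gl}(V)$ be the Lie algebra of linear parts of real affine tangent fields. By nondegeneracy, such a field is determined by its linear part. The prolongation $\mathfrak k^{(1)}$ is the space of commutative products $\circ$ on $V$ whose multiplication operators $L_v$ all lie in $\mathfrak k$. Consider the following two conditions.

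**(E)** There is a tangent field $e^{\mu(y)}v-\tilde v$, where $\mu:V\to\mathbb C$ is real-linear and nonzero, and $v,\tilde v\in E$ are not both zero.

**(Q)** $\mathfrak k^{(1)}\ne0$. That is, there are a commutative product $\circ\ne0$ and $C\in\operatorname{End}(V)$ such that all fields $X_v(y)=v\circ y+Cv$, $v\in V$, are tangent.

We extend $\mu$ and $\bar\mu$ complex-linearly to $E$.

**3.4 Proposition.** *If $\mathfrak g$ contains a non-affine field, or a tube algebra other than $V$, then (E) or (Q) holds. Conversely, each of (E), (Q) yields a non-affine field in $\mathfrak g$.*

*Proof.* If $\mathfrak l$ contains a non-polynomial field, it contains a joint eigenvector $f=e^\lambda v$ of the translations with $\lambda\ne0$. Then $\sigma f=e^{\bar\lambda}\bar{\tilde v}$ for some $\tilde v\ne0$, and (2) gives (E) with $\mu=2i\lambda$.

Now let $\mathfrak l$ consist of polynomial fields. If $f=Lz+c\in\mathfrak l$, then $\sigma f$ is affine with linear part $\bar L$, and (2) shows that $L\in\mathfrak k\otimes\mathbb C$.

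If some field is non-affine, differentiate it until it has degree two. Its second derivative is a nonzero commutative product on $E$ with multiplication operators in $\mathfrak k\otimes\mathbb C$.

If all fields are affine, let $\mathfrak b\ne V$ be a tube algebra spanning $E$ at $z_0$. Then $\mathfrak b^{\mathbb C}=\{v+L_v(z-z_0):v\in E\}$, and commutativity gives $L_vw=L_wv$. The constant fields in $\mathfrak g$ are real, so $L\ne0$.

In both cases the real or the imaginary part of the product gives (Q).

For the converse put $\lambda=\mu/2i$ and $z=x+iy$. For $c\in\mathbb C$ we have
$$\begin{aligned}\operatorname{Im}\big(c\,e^{\lambda(z)}v+\bar c\,e^{\bar\lambda(z)}\bar{\tilde v}\big)&=\operatorname{Im}\big(c\,e^{\lambda(\bar z)}(e^{\mu(y)}v-\tilde v)\big),\\ \operatorname{Im}\big(\tfrac12z\circ z+iCz\big)&=X_x(y).\end{aligned}\tag{3}$$
The first holomorphic field is non-affine for $c=1$ or $c=i$, and the second is quadratic. ∎

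## 4. Normal forms for equations

Let $B\subset F$ be a closed union of leaves, so that all real tangent fields preserve $B$. If such fields span the kernel of the differential of $w-\psi(u)$ near a point of $B$, then $B$ has the form (I) there.

**4.1 Proposition.** *If (E) holds, then $B$ is special outside a locally finite union of hyperplanes.*

*Proof.* By (3), $\mathfrak l$ contains a field $f=e^\lambda v\ne0$ with $\lambda\neq0$. As above it gives a tangent field $X=e^\mu v-\tilde v$. We first show that $f$ can be chosen so that
$$\mu\text{ is real},\qquad\text{or }\mu\text{ is imaginary},\qquad\text{or }\bar\mu(v)=\bar\mu(\tilde v)=0.\tag{4}$$
Suppose that $\mu$ is neither real nor imaginary. We have
$$[f,\sigma f]=e^{\lambda+\bar\lambda}\big(\bar\lambda(v)\,\bar{\tilde v}-\lambda(\bar{\tilde v})\,v\big),\qquad\lambda+\bar\lambda\ne0.$$
If this field is nonzero, use it in place of $f$; the new $\mu$ is imaginary. If it is zero, then the third alternative holds or $\tilde v=c\bar v$ for some $c\in\mathbb C$. In the latter case
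$$e^{\bar\mu}X+c\bar X=(e^{\mu+\bar\mu}-|c|^2)\,v$$
is tangent. Then $v$ is tangent or $F$ lies in a hyperplane, a contradiction. This proves (4).

If $\mu(v)=\mu(\tilde v)=0$, then (4) shows that $v,\tilde v\in W\otimes\mathbb C$ for $W=\ker(\mu|_V)$. This is type (e). Otherwise we keep this $W$ and distinguish three cases.

*1. Case: $\mu$ is real.* Passing to a real or imaginary part, assume that $v,\tilde v$ are real. After multiplying by $-e^{-\mu}$ and replacing $\mu$ by $-\mu$ if necessary, we have $\mu(\tilde v)\ne0$. Put $s=\mu$ and $U=\mathbb R\tilde v$. Up to a constant factor,
$$X=(1+\kappa e^s)\,\partial_s+e^sw_0,\qquad \kappa\in\mathbb R,\ w_0\in W.\tag{5}$$
A translation makes $\kappa\in\{0,1,-1\}$. Where $1+\kappa e^s\ne0$, the field $X$ is a nonzero multiple of $\partial_s\pm h'(s)w_0$, with $h=e^s$ for $\kappa=0$ and $h=\log|1+\kappa e^s|$ otherwise. This is type (b).

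*2. Case: $\mu=2is$ is imaginary.* The real or the imaginary part of $e^{-is}X$ is $\cos s\;v_1+\sin s\;v_2$ with $s(v_1),s(v_2)$ not both zero. After translating and scaling, $s(v_1)=1$ and $v_2\in W$. With $U=\mathbb Rv_1$ this is type (b) for $h=\log|\cos s|$.

*3. Case: $\bar\mu(v)=\bar\mu(\tilde v)=0$.* Again we may assume $\mu(\tilde v)\ne0$. Let $U$ be spanned by $\operatorname{Re}\tilde v$ and $\operatorname{Im}\tilde v$. Then $s=\mu$ identifies $U$ with $\mathbb C$. Formula (5) holds with the Wirtinger derivative $\partial_s$, with $w_0\in W\otimes\mathbb C$ and, after a translation, with $\kappa\in\{0,1\}$. The fields $X,\bar X$ annihilate $w-2\operatorname{Re}(h(s)w_0)$, where $h=e^s$ or $h=\log(1+e^s)$. This is type (b) with $U=\mathbb C$. ∎

For (Q) we need a product attached to the data in 1.1(c). Give $\mathbb R^k$ the commutative product with unit $e_0$ and $e_i\cdot e_j=-\delta_{ij}e_0$ for $i,j\ge1$. On $V=\mathbb R^k\oplus S\oplus W$ put
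$$(t,\xi,w)\circ(\tilde t,\tilde\xi,\tilde w)=\Big(t\cdot\tilde t,\ \tfrac12\big(\rho(t)\tilde\xi+\rho(\tilde t)\xi\big),\ \beta(\xi,\tilde\xi)\Big).\tag{6}$$

**4.2 Lemma.** *Let $C(t,\xi,w)=t_0c+t_1\tilde c$, the second term being present only for $k=2$. Then the fields $X_v$ annihilate $w-\psi(t,\xi)$, with $\psi$ as in 1.1(c). Where $t_0\ne0$, they span the kernel of its differential.*

*Proof.* For $\eta\in S$ we have $X_\eta=(0,\frac12\rho(t)\eta,\beta(\eta,\xi))$. The derivative of $\psi$ along this field is $\beta(\xi,\eta)$.

For $a\in\mathbb R^k$ we have $X_a=(a\cdot t,\frac12\rho(a)\xi,Ca)$. Along $X_a$, the operator $\rho(t)^{-1}$ has derivative $-\frac12\big(\rho(t)^{-1}\rho(a)+\rho(a)\rho(t)^{-1}\big)$. By selfadjointness, $\beta(\xi,\rho(t)^{-1}\xi)$ therefore has derivative $0$. The derivative of $\log|t|$ is $a_0$, and for $k=2$ that of the argument is $a_1$.

Finally, multiplication by $t$ on $\mathbb R^k$ is $t_0$ plus a skew-symmetric operator. Both it and $\rho(t)$ are invertible for $t_0\neq0$. ∎

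**4.3 Proposition.** *If (Q) holds, then $B$ is special outside a hyperplane.*

*Proof.* The leading terms of the polynomial fields in $\mathfrak l$ span a finite-dimensional Lie algebra. It contains $V$, $\mathfrak k$ and, by (3), the fields $\frac12z\circ z$ for $\circ\in\mathfrak k^{(1)}$. So Proposition 8.1 applies and leaves two cases.

*1. Case: some nonzero product in $\mathfrak k^{(1)}$ satisfies $(V\circ V)\circ V=0$.* Choose such a product whose annihilator $W$ has maximal dimension. Constant tangent fields vanish. Hence $CW=0$, and
$$[X_v,X_y]=y\circ Cv-v\circ Cy=0.$$
So $(v,y)\mapsto Cv\circ y$ is another product in $\mathfrak k^{(1)}$ with vanishing triple products. Its annihilator is $C^{-1}(W)\supset W$, and so it equals $V$ or $W$.

If $C(V)\subset W$, choose a complement $U$ of $W$. Then $X_v=p'(u)v$ for $v\in U$, where $p(u)=\frac12u\circ u+Cu$. This is type (d).

If $C^{-1}(W)=W$, then $U=C(V)$ is a complement of $W$ on which $C$ is invertible. The fields $X_v=(Cv,v\circ u)$ give type (a) with $\psi(u)=\frac12C^{-1}u\circ u$.

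*2. Case: $\mathfrak k^{(1)}$ contains a product (6).* Again $CW=0$. Moving the origin to $y_0$ replaces $C$ by $C+L_{y_0}$, so we may assume $Ce_0\in W$. If $e_0\circ v=\alpha v$, then
$$[X_{e_0},X_v](y)=(1-\alpha)\,v\circ y-e_0\circ Cv.$$
This must be $(1-\alpha)X_v$, so $(L_{e_0}+1-\alpha)Cv=0$. It follows that $CS=0$ and $C\mathbb R^k\subset W$.

Let $k\ge3$, and let $i\neq j$ be positive indices. Write $L_i$ for $L_{e_i}$. The Clifford relations give $[[L_i,L_j],L_j]=-L_i$. The corresponding double bracket of the fields $X_{e_i},X_{e_j}$ has no constant term, because $W\circ V=0$. Hence $Ce_i=0$.

Thus $C$ is as in Lemma 4.2, and $B$ is of type (c) where $t_0\ne0$. ∎

**4.4 Proof of Theorem 1.2.** We prove the following statement, which applies to $\mathfrak b=\varphi^*V$.

$(*)$ *If a tube algebra $\mathfrak b\ne V$ on a domain $\Omega$ preserves $T_B$, then the special points are dense in $B\cap\operatorname{Im}\Omega$.*

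Apply Lemma 3.2 in an arbitrarily small open set meeting $B\cap\operatorname{Im}\Omega$. If $(F,\mathcal D)$ is degenerate, then $B_1$ lies in a hyperplane or is a cylinder. Otherwise Propositions 3.4, 4.1 and 4.3 show that $B_1$ is special outside a locally finite union of hyperplanes. By 3.2(ii), applied near a point of $B_1$, this union does not contain $B_1$. This proves $(*)$. The set of special points is open by definition.

For the converse it suffices to find a non-affine holomorphic field preserving $T_B$ near $ib$. We use (1).

* If $B\subset\{y_1=0\}$, take $z_1^2v$ with $0\ne v\in V$. The same field works for a cylinder in the direction $v$.
* In types (a), (c), (d), the set $B$ is preserved by fields $X_v$ as computed above. Take the second field in (3).
* In types (b) and (e), $B$ is preserved by the real and imaginary parts of a field $e^\mu v-\tilde v$. For (b) this holds because $h'$ is a fractional linear function of $e^s$ or of $e^{2is}$. Take the first field in (3). ∎

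**4.5 Proof of Corollary 1.3.** Suppose that $D$ is not convex. By Bochner's tube theorem, the map extends to a biholomorphic map between the tubes over the convex hulls. Theorem 1.2 applies to this extension.

If $D$ is convex and contains a line, then $\partial D$ is a cylinder. If it contains no line, then $T_D$ is equivalent to a bounded domain. Its complete holomorphic fields form a finite-dimensional Lie algebra containing $V$. They are therefore entire, and they preserve $T_{\partial D}$. Now apply $(*)$ to $\varphi^*V$, with $\Omega=E$. ∎

## 5. The triangular form of an equivalence

From now on $M=T_F$ is a nondegenerate tube and $\mathcal D=TF$. Let $\mathfrak j\subset\mathfrak{gl}(E)$ be the linear isotropy algebra of $\mathfrak l$, see 8.2.

**5.1 Proof of Theorem 1.4.** The map $\varphi$ extends holomorphically. It carries $\mathfrak l$ to the corresponding algebra $\mathfrak l'$ of the second tube. Choose a composition series $E=E_0\supset\dots\supset E_r=0$ for $\mathfrak j$. By 8.2, $\varphi$ carries the $\mathfrak l$-invariant distributions $E_j$ to constant distributions. This gives the triangular form.

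Fix $j$ and a point $c$. The fields $f\in\mathfrak l$ with $f(c)\in E_{j-1}$ induce a Lie algebra $\bar{\mathfrak l}$ on the affine space $(c+E_{j-1})/E_j$, of dimension $k$ say. This algebra contains all constant fields and has irreducible linear isotropy. The diagonal block $\varphi_j$ carries it to the analogous algebra for $\mathfrak l'$. We apply Proposition 8.3.

In case 8.3(iii), source and target are two big cells of the same Hermitian symmetric space. So $\varphi_j$ is of Möbius type.

In the other two cases there is a local biholomorphic map $\chi$ into $\mathbb P^k$ that carries $\bar{\mathfrak l}$ into $\mathfrak{sl}(k+1,\mathbb C)$. The constant fields become an abelian subalgebra $\mathfrak c$, and $\chi(z)=[\exp(z)v]$ for $z\in\mathfrak c$ and some vector $v$. Put $A=\mathbb C\,\mathrm{id}\oplus\mathfrak c$. Since $Av=\mathbb C^{k+1}$, an operator commuting with $A$ is determined by its value at $v$. So $A$ equals its commutant and is an algebra. Identifying $A$ with $Av$, we get $\chi=\exp_A$. The same argument applies to $\chi\circ\varphi_j^{-1}$. Hence $\varphi_j$ is of algebra type. ∎

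## 6. Classification of tube algebras

Let $\mathfrak b\subset\mathfrak g$ be a tube algebra. The determinant $\Delta$ of a basis of $\mathfrak b$ is a nonzero entire function. At every $a\in M$ with $\Delta(a)\ne0$, straightening $\mathfrak b$ gives the germ of a base, unique up to affine maps.

**6.1 Lemma.** *Every conjugate of $\mathfrak b$ is a tube algebra. All bases obtained from these conjugates differ only by analytic continuation and affine maps.*

*Proof.* The isotropy algebras $\mathfrak h_z\subset\mathfrak l$, $z\in E$, form an open subset of the connected complex manifold of $\operatorname{Int}(\mathfrak l)$-conjugates of $\mathfrak h_0$. So an $n$-dimensional abelian subalgebra of $\mathfrak g$ is a tube algebra exactly if its complexification is complementary to some conjugate of $\mathfrak h_0$. This proves the first claim.

Since $M$ is generic and minimal, $M\setminus\{\Delta=0\}$ is nonempty and connected [FK2, §2]. Thus the class of the base does not depend on $a$. Elements of $\operatorname{Int}(\mathfrak g)$ near the identity are induced by local automorphisms of $M$. So the class attached to $g\mathfrak b$ is locally constant in $g$, hence constant. ∎

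Suppose that $\mathfrak l=\mathfrak z\oplus\mathfrak s_1\oplus\dots\oplus\mathfrak s_r$ is reductive, with center $\mathfrak z$ and simple ideals $\mathfrak s_j$. A complexified tube algebra is its own centralizer, so it splits along this decomposition. In particular
$$E=\mathfrak z\oplus E_1\oplus\dots\oplus E_r,\qquad E_j:=E\cap\mathfrak s_j\ne0,$$
and the fields in $\mathfrak s_j$ depend only on the component $z_j\in E_j$.

**6.2 Lemma.** *The fields in $\mathfrak s_j$ have values in $E_j\oplus\mathfrak z$. Their $E_j$-components form an algebra as in 8.3(ii) or 8.3(iii).*

*Proof.* We use induction on $r$, for arbitrary reductive algebras containing the constant fields. Let $E'\supset\mathfrak z$ be a maximal proper $\mathfrak j$-invariant subspace. The algebra induced on $E/E'$ is semisimple, hence simple by Proposition 8.3. Say it is $\mathfrak s_r$. Then $E'=\mathfrak z\oplus E_1\oplus\dots\oplus E_{r-1}$, and all other ideals have values in $E'$. The induction hypothesis applies to their sum.

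Let $f\in\mathfrak s_r$ and $g\in\mathfrak s_j$ with $j<r$. Then $f'g=0$, so $g'f=[f,g]=0$. Thus the $E_j$-component of each value of $f$ commutes with $\mathfrak s_j$, and it must vanish. ∎

**6.3 Proof of Theorem 1.5(i).** The subalgebra $\mathfrak p_j(z)=\{f\in\mathfrak s_j:f(z)\in\mathfrak z\}$ is parabolic. Let $X_j$ be the Hermitian symmetric space of its conjugates. By Lemma 6.2, $z\mapsto(\mathfrak p_j(z))_j$ induces an equivariant, locally biholomorphic map $E/\mathfrak z\to\prod X_j$.

The complexified tube algebras are therefore exactly the $\sigma$-stable sums $\mathfrak z\oplus\bigoplus\mathfrak c_j$ in which each $\mathfrak c_j\subset\mathfrak s_j$ is abelian and has an open orbit in $X_j$. So we can treat the simple ideals $\mathfrak a$ of $\mathfrak g$ separately. Note that $\dim X_j=\operatorname{rank}\mathfrak s_j$ holds precisely when $X_j$ is a projective space.

*Non-projective ideals.* By 8.3(iii), each relevant $\mathfrak c_j$ is the nilradical of a parabolic subalgebra opposite to a point of $X_j$. So the components in $\mathfrak a$ of two tube algebras are nilradicals of real parabolic subalgebras with conjugate complexifications. Such parabolic subalgebras are conjugate under $\operatorname{Int}(\mathfrak a)$. Hence there is exactly one class.

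*The real form of a projective ideal.* Let $\mathfrak s=\mathfrak s_j\cong\mathfrak{sl}(m,\mathbb C)$ and $\sigma\mathfrak s=\mathfrak s_{j'}$. Put $\mathfrak p(z)=\mathfrak p_j(z)$ and $\mathfrak q(z)=\sigma\mathfrak p_{j'}(z)$. Both are parabolic of codimension $m-1$ in $\mathfrak s$. We choose the isomorphism so that $\mathfrak p(z)$ is the stabilizer of a line. We claim that $\mathfrak q(z)$ is the stabilizer of a hyperplane.

Suppose not. Then $m\ge3$ and $\mathfrak q(z)$ also stabilizes a line. We have
$$\mathfrak p(iy)=e^{-\operatorname{ad}iy}\mathfrak p(0),\qquad\mathfrak q(iy)=e^{\operatorname{ad}iy}\mathfrak q(0).$$
If these agreed on an open subset of $F$, then $\mathfrak p(2iy)$ would be constant there. The $E_j$-component of $y$ would be locally constant, and $F$ would lie in a hyperplane. So for a dense set of $y\in F$ the two algebras stabilize different lines.

Their derived algebras are then the annihilators of two independent vectors. Since $m\ge3$, these annihilators span $\mathfrak s$. The derived algebra of $\mathfrak p(iy)$ vanishes at $iy$, because all fields are constant along $\mathfrak z$. Likewise $(\sigma f)(iy)=0$ for $f$ in the derived algebra of $\mathfrak q(iy)$, and so $f(iy)\in T_yF\otimes\mathbb C$ by (2). Hence $E_j\subset T_yF\otimes\mathbb C$ for all $y\in F$. This contradicts nondegeneracy and proves the claim.

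If $j'\ne j$, then $\mathfrak a\cong\mathfrak{sl}(m,\mathbb C)$. If $j'=j$, then $\sigma$ interchanges line and hyperplane stabilizers, so $\mathfrak a\cong\mathfrak{su}(p,q)$. This also covers $m=2$, where every real form is of this kind.

*The parameters.* As in 5.1, $\mathfrak c_j$ has an open orbit in $\mathbb P^{m-1}$ exactly if $\mathcal A=\mathbb C\,\mathrm{id}\oplus\mathfrak c_j$ is a commutative algebra in its regular representation.

Let $j'\ne j$. By the claim, $\mathfrak c_{j'}=\sigma\mathfrak c_j$ has an open orbit exactly if the dual module of $\mathcal A$ is cyclic, that is, if $\mathcal A$ is Frobenius. Regular representations are conjugate exactly when the algebras are isomorphic.

Let $j'=j$, and fix the Hermitian form $H$ of type $(p,q)$. The selfadjoint elements of $\mathcal A$ form a real form $A$. For a cyclic vector $v$ put $\omega(x)=H(xv,v)$. Then $H(xv,yv)=\omega(x\bar y)$, so $(A,\omega)$ has type $(p,q)$. Conversely, this formula recovers $H$ and $\mathfrak c_j$, up to unitary equivalence, from any such pair. The other cyclic vectors are the $e^xv$ with $x\in\mathcal A$. They replace $\omega$ by $\omega(e^{x+\bar x}\,\cdot)$, and the elements $e^{x+\bar x}$ are exactly the squares of units of $A$. ∎

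**6.4 Proof of Theorem 1.5(ii).** The hypothesis says that $\mathfrak j$ is irreducible, so Proposition 8.3 applies.

In case 8.3(i), the abelian ideal $\mathfrak m$ is $\sigma$-stable by uniqueness. Thus $\mathfrak m\cap\mathfrak g$ is a tube algebra, and $\mathfrak g$ is affine in its coordinates. By Proposition 3.4 there is no other tube algebra.

In case 8.3(iii), part (i) gives a single conjugacy class.

In case 8.3(ii), part (i) gives $\mathfrak g\cong\mathfrak{su}(p,q)$ acting on $\mathbb P^n$. The only non-open orbit is the hyperquadric. Since $M$ is invariant and not open, it is locally a piece of that orbit. ∎

**6.5 Proof of Theorem 1.5(iii).** We may assume that the two tube algebras are $V$ and $\mathfrak b$. The Euler fields $\delta,\delta'$ of the two cones belong to $\mathfrak g$. The operators $\operatorname{ad}\delta$ and $\operatorname{ad}\delta'$ are diagonalizable with integer eigenvalues $\ge-1$. Their $(-1)$-eigenspaces are $V$ and $\mathfrak b$.

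The subalgebras $\mathbb R\delta+V$ and $\mathbb R\delta'+\mathfrak b$ are triangular over $\mathbb R$. Maximal triangular subalgebras are conjugate [Vi], so we may assume that both lie in one solvable subalgebra $\mathfrak t$. Each of $\delta,\delta'$ lies in a Cartan subalgebra of $\mathfrak t$ that centralizes it. Cartan subalgebras of a solvable algebra are conjugate, so we may also assume $[\delta,\delta']=0$. Then $\delta'(z)=\Lambda z$ is linear, and $\Lambda$ is diagonalizable with eigenvalues $\le1$.

The nilpotent algebra $[\mathfrak t,\mathfrak t]^{\mathbb C}$ contains $E$ and $\mathfrak b$. Its linear isotropy consists of nilpotent operators, so its fields have divergence zero by 8.2. It follows that $\Delta$ is constant. Thus, for a basis of $\mathfrak b$, the field $b_1\wedge\dots\wedge b_n$ is constant and nonzero. The Lie derivative along $\delta'$ multiplies it by $-n$, and also by $-\operatorname{tr}\Lambda$. Hence $\Lambda=\mathrm{id}$, so $\delta'=\delta$ and $\mathfrak b=V$. ∎

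## 7. Some examples

**7.1 Curves in the plane.** Apart from lines, the special analytic curves in $\mathbb R^2$ are affinely equivalent to pieces of the graphs of $s^2$, $e^s$, $\log(1+e^s)$ and $\log\cos s$. These are the four spherical bases of [DY].

**7.2 Levi degenerate hypersurfaces in $\mathbb C^3$.** Let $F\subset\mathbb R^3$ be a special analytic surface that is developable, but neither plane nor cylindrical.

* In type (I) with $\dim U=1$, $F$ is a translation surface with diagonal second fundamental form. This form degenerates identically only for cylinders.
* In type (II), $F$ is locally a graph $w_2=a(u)w_1+g(u)$, with Hessian determinant $-a'(u)^2$. Again only cylinders are developable.
* In type (I) with $\dim U=2$, $F$ is the graph of a quadratic form, of a harmonic function, or of $\beta\xi^2/t+c\log|t|$. Only the last, with $\beta\ne0$ and $c=0$, gives a surface of the required kind.

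So $F$ is a piece of the light cone. Applying Theorem 1.2 to a map and its inverse, we conclude: *every analytic CR-equivalence between Levi degenerate, holomorphically nondegenerate tube hypersurfaces in $\mathbb C^3$ is affine, unless both bases are affine images of pieces of the light cone.* For analytic tubes this contains the theorem of [I2].

**7.3 A continuous family.** For real $c$, the map
$$(z_0,z_1,z_2)\mapsto(z_0,\ z_1+3icz_0^2,\ z_2+cz_0^3)$$
sends the tube over $w_2=uw_1+g(u)$ to the tube over $w_2=uw_1+g(u)+2cu^3$. These bases are of type (d). If they are not quadrics, an affine equivalence preserves the rulings. It then changes $g$ only into $\kappa g(au+b)$ plus a polynomial of degree $\le2$. So $g(u)=e^{u^2}$ and $c\ge0$ give uncountably many affinely inequivalent realizations of one hypersurface in $\mathbb C^3$.

**7.4 A Clifford example.** The quaternionic $2\times2$ matrices of rank one are locally given by $w=\xi_2t^{-1}\xi_1$. This is type (c) with $k=4$, $S=\mathbb H^2$ and $\rho(t)(\xi_1,\xi_2)=(t\xi_1,\xi_2t)$.

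## 8. Appendix – Lie algebras containing all translations

We identify a commutative product $\circ$ with the quadratic field $q(z)=\frac12z\circ z$. Then $[v,q]=L_v$.

**8.1 Proposition.** *Let $\mathfrak k\subset\mathfrak{gl}(V)$ be a real Lie algebra with $\mathfrak k^{(1)}\ne0$. Suppose that $V$, $\mathfrak k$ and $\mathfrak k^{(1)}$ generate a finite-dimensional Lie algebra $\mathfrak p$. Then $\mathfrak k^{(1)}$ contains a nonzero product that satisfies $(V\circ V)\circ V=0$ or has the form (6).*

*Proof.* The algebra $\mathfrak p$ is graded and lies in the full prolongation of $\mathfrak k$. So $\mathfrak p_{-1}=V$, $\mathfrak p_0=\mathfrak k$ and $\mathfrak p_1=\mathfrak k^{(1)}$. Its radical $\mathfrak r$ is graded.

Suppose that $\mathfrak r_1\ne0$. Let $\mathfrak i$ be the last term of the derived series of $\mathfrak r$ with $\mathfrak i_1\ne0$, and take $0\ne q\in\mathfrak i_1$. Then $L_v\in\mathfrak i$, so $[L_v,q]=0$ for all $v$. This says that
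$$v\circ(x\circ y)=(v\circ x)\circ y+x\circ(v\circ y).$$
Permuting $v,x,y$ cyclically shows that all triple products vanish.

Now suppose that $\mathfrak r_1=0$. Differentiation gives $\mathfrak r_j=0$ for all $j\ge1$. The Killing form of $\mathfrak p/\mathfrak r$ pairs opposite degrees, so $\mathfrak p=V\oplus\mathfrak p_0\oplus\mathfrak p_1$. Hence $(V,\mathfrak p_1)$ is a Jordan pair, and every $q\in\mathfrak p_1$ makes $V$ a Jordan algebra [Lo]. Moreover, $\mathfrak p_1$ lies in a graded Levi subalgebra [Mo].

Choose $q\ne0$ with annihilator $W$ of maximal dimension. The graded Jacobson–Morozov theorem gives $e\in V$ with $[L_e,q]=q$ and $e\circ e=e$. The space $V$ is killed by $\operatorname{ad}e$ and by $(\operatorname{ad}q)^3$. By $\mathfrak{sl}_2$-theory it is a sum $V_1\oplus V_{1/2}\oplus V_0$ of eigenspaces of $L_e$, with $V_0=W$. The relation $[L_e,q]=q$ gives
$$V_\alpha\circ V_\gamma\subset V_{\alpha+\gamma-1}.$$

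Let $0\ne a\in V_1$. Again by $\mathfrak{sl}_2$-theory, $q_a=[L_a,q]$ is a nonzero element of $\mathfrak p_1$. Multiplication by $y$ in the product $q_a$ is the operator
$$L_{a\circ y}+L_yL_a-L_aL_y .$$
It vanishes for $y\in W$. It also vanishes for every $y$ with $a\circ y=0$ in the associative subalgebra $\mathbb R[a]$ generated by $e$ and $a$, since $L_y$ then commutes with $L_a$. By the choice of $q$, such a $y\in\mathbb R[a]$ is zero.

It follows that every $\mathbb R[a]$ is a field, hence $\mathbb R$ or $\mathbb C$. By Frobenius' lemma on quadratic algebras [Eb, Ch. 8], the elements whose square is a nonpositive multiple of $e$ form a linear complement of $\mathbb Re$. So $V_1$ is the algebra $\mathbb R^k$ used in (6).

Put $S=V_{1/2}$, $\rho(t)=2L_t|_S$ and $\beta=\circ|_{S\times S}$. The linearized Jordan identity for the elements $e$, $t\in V_1$ and $\xi\in S$ reads
$$L_{t\circ\xi}=L_\xi L_t-L_tL_\xi .$$
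Evaluated on $V_1$, this gives the Clifford relations for $\rho$. Evaluated on $S$, it gives the selfadjointness of $\rho(t)$ for $\beta$. Thus the product has the form (6). ∎

**8.2 Linear isotropy.** Let $\mathfrak l$ be a finite-dimensional complex Lie algebra of holomorphic fields containing $E$. Its elements are entire, and it is invariant under all translations. Since $f-f(z)\in\mathfrak l$ vanishes at $z$, the space $\mathfrak j=\{f'(z):f\in\mathfrak l\}$ is the linear isotropy algebra at $z$. It does not depend on $z$. The $\mathfrak l$-invariant distributions are precisely the constant ones given by $\mathfrak j$-invariant subspaces.

**8.3 Proposition.** *If $\mathfrak j$ is irreducible on $E\cong\mathbb C^n$, then one of the following holds.*

(i) *$\mathfrak l$ has a unique nonzero abelian ideal $\mathfrak m$. It is simply transitive, and $\mathfrak l$ is affine in coordinates that straighten $\mathfrak m$.*

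(ii) *$\mathfrak l$ is locally equivalent to $\mathfrak{sl}(n+1,\mathbb C)$ acting on $\mathbb P^n$.*

(iii) *$\mathfrak l=E\oplus\mathfrak j\oplus\mathfrak j^{(1)}$ is the simple Lie algebra of holomorphic fields on an irreducible compact Hermitian symmetric space of rank $\ge2$, and $E$ is a big cell.*

*Proof.* The values of a nonzero ideal form a nonzero invariant distribution, so the ideal is transitive. An abelian one is therefore simply transitive and equal to its own centralizer. Two such ideals either meet nontrivially or commute, and in both cases they coincide. This gives (i) unless $\mathfrak l$ is semisimple.

Let $\mathfrak l$ be semisimple. The isotropy algebra $\mathfrak h$ at $0$ is maximal and contains no nonzero ideal of $\mathfrak l$. Its orthogonal space $\mathfrak h^\perp\cong(\mathfrak l/\mathfrak h)^*$ for the Killing form is a nontrivial irreducible $\mathfrak h$-module.

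If $\mathfrak h^\perp\cap\mathfrak h=0$, then $\mathfrak j$ preserves a nondegenerate symmetric form, so $\mathfrak j^{(1)}=0$. By 8.2 all fields in $\mathfrak l$ are then affine, and $E$ is an abelian ideal. This is impossible.

Hence $\mathfrak h^\perp$ is an ideal of $\mathfrak h$. It is solvable by Cartan's criterion. Since it equals $[\mathfrak h,\mathfrak h^\perp]$, it consists of nilpotent elements. By Morozov's theorem, a maximal subalgebra with such an ideal is parabolic [Bo, VIII, §10].

As $\mathfrak l/\mathfrak h$ is irreducible, $\mathfrak l$ is simple and has a grading $\mathfrak l_{-1}\oplus\mathfrak l_0\oplus\mathfrak l_1$ with $\mathfrak h=\mathfrak l_0\oplus\mathfrak l_1$. Except in case (ii), such an algebra is the full prolongation of $\mathfrak l_0\subset\mathfrak{gl}(\mathfrak l_{-1})$, see [Ya, §5]. So the space of all fields with $f'(z)\in\mathfrak j$ for every $z$ is $E\oplus\mathfrak j\oplus\mathfrak j^{(1)}$, and it has dimension $\dim\mathfrak l$. By 8.2 it contains $\mathfrak l$. This gives (iii). ∎
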